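# Shadowing implies limit shadowing for all interval and graph maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Good, Oprocha and Puljiz proved that shadowing implies s-limit shadowing for piecewise linear interval maps of constant slope, and asked whether shadowing implies limit shadowing for every continuous interval map. We prove that it does, on every finite graph. In fact, a graph map has limit shadowing if and only if its restriction to the chain recurrent set has shadowing. We then determine exactly which piecewise monotone interval maps with shadowing have s-limit shadowing. In particular, these two properties coincide for all real-analytic interval maps. Examples show that the first theorem fails on dendrites and cannot be strengthened to s-limit shadowing, even for mixing interval maps.

## 1. Introduction

Let $f$ be a continuous self-map of a compact metric space $(X,d)$. Balls $B(x,r)$ and neighbourhoods $B(A,r)$ are closed. A finite or infinite sequence $(x_n)$ is a *$\delta$-pseudo-orbit* if its errors $e_n=d(f(x_n),x_{n+1})$ are at most $\delta$. It is an *asymptotic pseudo-orbit* if $e_n\to0$. A point $z$ *$\varepsilon$-traces* the sequence if $d(f^n(z),x_n)\le\varepsilon$ for all $n$, and is *asymptotic* to it if $d(f^n(z),x_n)\to0$. The map $f$ has:

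* *shadowing around* an invariant set $C$ if for every $\varepsilon>0$ there is $\delta>0$ such that every $\delta$-pseudo-orbit in $C$ is $\varepsilon$-traced by a point of $X$. The case $C=X$ is *shadowing*;
* *limit shadowing* if every asymptotic pseudo-orbit has a point asymptotic to it;
* *s-limit shadowing* if it has shadowing and for every $\varepsilon>0$ there is $\delta>0$ such that every asymptotic $\delta$-pseudo-orbit is $\varepsilon$-traced by a point asymptotic to it.

We write $CR(f)$ for the chain recurrent set and use two standard facts. Each chain component $C$ is compact and invariant, and any two of its points are joined by $\delta$-pseudo-orbits inside $C$, for every $\delta>0$. The set $L$ of accumulation points of an asymptotic pseudo-orbit satisfies $f(L)=L$ and lies in one chain component.

### Previous results

The main theorem of Good, Oprocha and Puljiz [5] concerns piecewise linear interval maps of constant slope $s>1$. For these, shadowing is equivalent to s-limit shadowing, and by Chen [3] both are equivalent to the linking property. For transitive maps they are also equivalent to limit shadowing, using [7]. By conjugacy this covers all transitive piecewise monotone maps. The paper [5] also gives a totally disconnected system with shadowing but without limit shadowing, and asks:

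> For interval maps, does shadowing imply limit shadowing?

To my knowledge this has remained open. The implication was known for circle homeomorphisms [11] and for c-expansive and equicontinuous maps (see [1, 6]). For interval maps with shadowing, Meddaugh and Raines [10] proved the weaker conclusion that internally chain transitive sets are $\omega$-limit sets. It is also known that s-limit shadowing is dense among maps of manifolds [9] and generic among circle maps [2].

In the other direction, Kawaguchi [6, Theorem 1.1] proved that, on any compact metric space, limit shadowing implies that $CR(f)$ equals the non-wandering set and that $f|_{CR(f)}$ has shadowing.

### New results

**Theorem A.** *For a continuous self-map $f$ of a finite connected graph $G$, the following are equivalent.*

(a) *$f$ has limit shadowing.*

(b) *$f|_{CR(f)}$ has shadowing.*

(c) *$f$ has shadowing around each chain component.*

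*In particular, shadowing implies limit shadowing. The two are equivalent if $CR(f)=G$, for example if $f$ is transitive.*

Call a continuous map of $I=[0,1]$ *piecewise monotone* if $I$ is a finite union of intervals on which it is strictly monotone. Let $\operatorname{Crit}$ consist of $0$, $1$ and the turning points. A nondegenerate compact interval $J$ is *shrinking* if $|f^n(J)|\to0$.

A periodic point of period $k$ is *crowded* if it is not isolated in $\operatorname{Fix}(f^{2k})$. This is a property of its whole orbit, since $f$ is a homeomorphism on $\operatorname{Fix}(f^{2k})$.

**Theorem B.** *A piecewise monotone interval map has s-limit shadowing if and only if it has shadowing and satisfies both of the following conditions.*

**(W)** *The points of each shrinking interval are asymptotic to the orbit of a periodic point that is not crowded.*

**(P)** *If $c\in\operatorname{Crit}$ and $p=f^n(c)$ is a crowded periodic point of period $k$, then for every neighbourhood $U$ of $c$ the set $f^{n+2k}(U)$ contains all points of $\operatorname{Fix}(f^{2k})$ sufficiently close to $p$.*

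A *wandering interval* is a nondegenerate interval whose iterates are pairwise disjoint and do not converge to a periodic orbit.

**Corollary C.** *Shadowing and s-limit shadowing are equivalent for every piecewise monotone map with no wandering intervals and finitely many periodic points of each period. In particular, they are equivalent for:*

1. *all piecewise monotone maps that expand distances by a factor at least $s>1$ on each interval of monotonicity;*
2. *all real-analytic interval maps.*

The constant slope theorem of [5] is a special case of item 1, combined with [3] and Theorem A.

**Theorem D.**

1. *There is a topologically exact Lipschitz interval map with shadowing but without s-limit shadowing.*
2. *There is a dendrite map with shadowing but without limit shadowing.*

As in [3, 4, 5], we construct orbits by pulling back through covering relations. In those papers the coverings come from the slope. Here they come from shadowing itself, together with the fact that the endpoints of tracing orbit segments form a connected set.

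## 2. Proof of Theorem A

The implication (a)$\Rightarrow$(b) is Kawaguchi's theorem, and (b)$\Rightarrow$(c) is immediate. We assume (c) and prove (a).

Triangulate $G$, give each edge length $1$, and use the path metric. Every ball of radius at most $1/4$ is an arc or a star, hence a tree. In a tree, an intersection of subcontinua is empty or a continuum, and three pairwise intersecting subcontinua have a common point (the Helly property).

If $1/\eta$ is an integer, cut the edges into arcs of length $\eta$, called *$\eta$-pieces*. Every continuum of diameter at least $2\eta$ contains an $\eta$-piece.

**Lemma 1.** *If a nondegenerate arc $J$ lies in a chain component $C$, then $\inf_n\operatorname{diam}f^n(J)>0$.*

*Proof.* Choose balls $B(a,r),B(b,r)\subset J$ with $d(a,b)\ge3r$. There are arbitrarily fine periodic pseudo-orbits in $C$ starting at $a$ and at $b$, and we may give them a common period $p$. If they are fine enough, they are $r$-traced by points of $J$. Hence $\operatorname{diam}f^{kp}(J)\ge r$ for all $k$. Now use the uniform continuity of $f,\dots,f^p$. ∎

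Fix an asymptotic pseudo-orbit $(x_n)$. Let $L$ be its set of accumulation points and $C\supset L$ the chain component. Replacing each $x_n$ by a nearest point of $L$, we may assume that $x_n\in L$ for all $n$.

Say that $(x_n)$ *splits* if there is $\chi>0$ such that every infinite set of times contains $l,l'$ with
$$\sup_{j\ge0}d(x_{l+j},x_{l'+j})>\chi .$$
Changing finitely many terms affects neither $L$ nor $\chi$.

**Lemma 2.** *If $(x_n)$ does not split, then some point is asymptotic to it.*

*Proof.* For each $k\geq 1$ there is an infinite set $A_k$ such that $d(x_{l+j},x_{l'+j})\le1/k$ for all $l,l'\in A_k$ and $j\ge0$. Let $l_k=\min A_k$, and let $a_k\in L$ be an accumulation point of $(x_l)_{l\in A_k}$. Then
$$d(x_{l_k+j},f^j(a_k))\le1/k\qquad(j\ge0).$$

Choose $p_k\ge k$ with $l_k+p_k\in A_k$. Then $d(x_n,x_{n+p_k})\le1/k$ for $n\ge l_k$, so $d(a,f^{p_k}(a))\le1/k$ for all $a\in L$. Combining these estimates gives
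$$d(x_n,x_{n+p_h})\le 2/k+1/h\qquad(n\ge l_k,\ h\ge1).$$

Along a subsequence, $x_{p_h}$ converges to some $z$, and then $x_{n+p_h}\to f^n(z)$ for each $n$. Thus $d(x_n,f^n(z))\le2/k$ for $n\ge l_k$. ∎

The next lemma takes the place of expansion.

**Lemma 3.** *Given $\eta>0$, every sufficiently small $\rho>0$ has the following property. If $K\subset\bigcup_{n\ge0}f^n(B(L,\rho))$ is a continuum of diameter at least $\eta$, then no $f^i(K)$, $i\ge0$, lies in a ball $B(a,\rho)$ with $a\in L$.*

*Proof.* Otherwise there are counterexamples $K_k,i_k$ with $\rho_k\to0$. Passing to a subsequence, we may assume that all $K_k$ contain one nondegenerate arc $J$. We may also assume $2\rho_k<\eta$, so that $i_k\ge1$.

Let $u\in J$. Since $f(L)=L$, there is a $\rho_k$-pseudo-orbit from $L$ to $u$. Since $f^{i_k}(u)\in B(L,\rho_k)$, there is one from $u$ to $L$. Hence $J\subset C$. But $\operatorname{diam}f^{i_k}(J)\le2\rho_k$, contradicting Lemma 1. ∎

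**Proposition 4.** *Suppose that $(x_n)$ splits. For every $\varepsilon>0$ there are $\beta,\delta>0$, depending only on $f,L,\chi,\varepsilon$, with the following property. If $(x_n)_{n\ge m}$ is a $\delta$-pseudo-orbit, then for infinitely many $n$ every point of $B(x_n,\beta)$ is the last point of an orbit segment $z_m,\dots,z_n$ satisfying $d(z_i,x_i)\le\varepsilon$ for $m\le i\le n$.*

*Proof.* We may assume that $\varepsilon\le\min(\chi,1/16)$ and that $d(u,v)\le\varepsilon$ implies $d(f(u),f(v))\le1/8$. In each case below we choose $\beta\le\varepsilon/2$, and then $\delta\le\beta$ so small that $\delta$-pseudo-orbits in $L$ are $\beta$-traced. Put
$$S_m=B(x_m,\beta),\qquad S_{n+1}=f(S_n)\cap B(x_{n+1},\varepsilon).$$
It suffices to show that $B(x_n,\beta)\subset S_n$ for infinitely many $n$. The choice of $\delta$ gives:

$(\ast)$ *If $u_m,\dots,u_n$ is a $\delta$-pseudo-orbit in $L$ with $u_m=x_m$ and $d(u_i,x_i)\le\varepsilon/2$ for all $i$, then $S_n$ meets $B(u_n,\beta)$.*

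In particular $S_n\neq\emptyset$. Since $f(S_n)$ lies in the tree $B(x_{n+1},1/4)$, induction shows that every $S_n$ is a continuum.

**Case I: $L$ contains no periodic point.**

Let $\nu$ be the number of vertices. For each $a\in L$, one of $a,f(a),\dots,f^\nu(a)$ is not a vertex. By compactness there is $\theta>0$ such that, for small $\delta$, every $\delta$-pseudo-orbit in $L$ with $\nu+1$ terms has a term at distance greater than $\theta$ from all vertices. We require $\delta$ to be this small. Choose the other constants in the following order.

* Take $\eta\le\varepsilon/16$, with $1/\eta$ an integer, such that $d(u,v)\le4\eta$ implies $d(f(u),f(v))\le\varepsilon/8$.
* Take $\rho\le\min(\eta,\theta)$ as in Lemma 3.
* Take $\beta<\rho/6$ such that any two $\beta$-pseudo-orbits starting within $3\beta$ of each other stay within $\rho/2$ for the next $\nu+1$ steps.

Call times $l,l'>m$ *close* if $d(x_l,x_{l'})$, $e_{l-1}$ and $e_{l'-1}$ are all at most $\delta/2$. Every infinite set of times has an infinite subset of pairwise close times.

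For close $l,l'$ put $D_j=d(x_{l+j},x_{l'+j})$. The sequence $x_m,\dots,x_{l-1},x_{l'},x_{l'+1},\dots$ is a $\delta$-pseudo-orbit, as is the one with $l$ and $l'$ exchanged. So $(\ast)$ yields:

$(\ast\ast)$ *If $D_0,\dots,D_j\le\varepsilon/2$, then each of $S_{l+j}$, $S_{l'+j}$ meets each of $B(x_{l+j},\beta)$, $B(x_{l'+j},\beta)$.*

*Step 1: infinitely many $S_n$ contain a common arc.* By splitting, there are arbitrarily large close times $l,l'$ with $\sup_jD_j>\chi$. At the first $j$ with $D_j>4\eta$ we have $D_j\le\varepsilon/8+2\delta\le\varepsilon/2$. By $(\ast\ast)$,
$$\operatorname{diam}S_{l+j}\ge4\eta-2\beta\ge2\eta .$$
Hence some $\eta$-piece $J$ lies in $S_n$ for infinitely many $n$.

Apply splitting to these times. We obtain arbitrarily large close $l,l'$ with
$$J\subset S_l\cap S_{l'},\qquad \sup_jD_j>\chi .$$
Fix such a pair. Let $j_1$ be the first $j$ with $D_j>\rho/2$, and put $T_j=S_{l+j}\cap S_{l'+j}$.

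*Step 2: for $j<j_1$, the set $T_j$ is a continuum that meets both $B(x_{l+j},\beta)$ and $B(x_{l'+j},\beta)$ and is not contained in $B(x_{l+j},\rho)$.*

All the sets involved lie in the tree $B(x_{l+j},1/4)$. If $T_j\ne\emptyset$, then it is a continuum, and it meets both $\beta$-balls by $(\ast\ast)$ and the Helly property. Since $\varepsilon/8+\delta+\rho/2\le\varepsilon$, we have
$$f\big(T_j\cap B(x_{l+j},2\eta)\big)\subset T_{j+1}\qquad(j+1<j_1).\tag{1}$$
As $T_0\supset J$, induction shows that $T_j\ne\emptyset$ for all $j<j_1$.

Now fix $j<j_1$, and let $i\le j$ be the last index with $\operatorname{diam}T_i\ge\eta$. Take $w\in T_i\cap B(x_{l+i},\beta)$ and put $K=T_i\cap B(w,\eta)$. This is a continuum contained in $B(x_{l+i},2\eta)$. Its diameter is at least $\eta$, since it either equals $T_i$ or contains a point at distance $\eta$ from $w$.

For $i<h\le j$ we have $T_h\subset B(x_{l+h},2\eta)$, so (1) gives $f^{j-i}(K)\subset T_j$. Also $K\subset f^{l+i-m}(B(x_m,\beta))$. Lemma 3 now shows that $T_j\not\subset B(x_{l+j},\rho)$.

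*Step 3: covering a ball.* By the choice of $\beta$, we have $j_1>\nu+1$ and
$$3\beta<D_j\le\rho/2\qquad(j_1-\nu-1\le j<j_1).$$
For one of these $\nu+1$ values of $j$, the ball $B(x_{l+j},\rho)$ contains no vertex. Identify this ball with $[-\rho,\rho]$ so that $x_{l+j}=0$ and $x_{l'+j}=D_j$.

By Step 2, $T_j\cap[-\rho,\rho]$ is an interval that meets $[-\beta,\beta]$ and $[D_j-\beta,D_j+\beta]$ and contains $-\rho$ or $\rho$. If it contains $-\rho$, then $B(x_{l+j},\beta)\subset S_{l+j}$. If it contains $\rho$, then $B(x_{l'+j},\beta)\subset S_{l'+j}$. Since $l,l'$ were arbitrarily large, Case I is proved.

**Case II: $L$ contains a periodic orbit $P$.**

We have $L\ne P$, since otherwise $(x_n)$ would be eventually periodic and would not split. Choose $r_0\le\varepsilon/4$ so that the balls $B(b,r_0)$, $b\in P$, are disjoint, do not cover $L$, and contain no vertices except possibly their centres. Call the components of $B(P,r_0)\setminus P$ *legs*, and let $q$ be their number.

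For $1\le i\le q+1$ choose $0<r_i\le r_{i-1}/4$ such that $d(u,v)\le r_i$ implies $d(f(u),f(v))\le r_{i-1}/4$. Put $\beta=r_{q+1}/4$.

Fix $b\in P$ and times $m<n_1<n_2<\cdots$ such that $x_{n_k}\to b$ and both $d(x_{n_k},b)$ and $e_{n_k-1}$ are at most $\delta/2$. For $1\le i\le q+1$, let $t(k,i)$ be the first $t>n_k$ with $d(x_t,f^{t-n_k}(b))>r_i$. It exists because $L\not\subset B(P,r_0)$. We have $t(k,i)-n_k\to\infty$ as $k\to\infty$, and
$$r_i<d\big(x_t,f^{t-n_k}(b)\big)\le r_{i-1}/2\qquad\text{for }t=t(k,i).\tag{2}$$

By the pigeonhole principle, after passing to a subsequence there are $i<i'$ and a leg $E$ containing both $x_{t(k,i)}$ and $x_{t(k,i')}$ for all $k$. Let $b'\in P$ be the base of $E$. Then
$$f^{t(k,i)-n_k}(b)=f^{t(k,i')-n_k}(b)=b'.$$

Take $k$ large and put $t=t(k,i')$. Consider the $\delta$-pseudo-orbit
$$x_m,\dots,x_{n_k-1},\ b,\ f(b),\dots,f^{t-n_k}(b)=b'.$$
Its last $t(1,i)-n_1+1$ terms form an orbit segment starting at $b$. Replacing them by $x_{n_1},\dots,x_{t(1,i)}$ gives a second $\delta$-pseudo-orbit. Both stay within $2r_0\le\varepsilon/2$ of $x_m,\dots,x_t$.

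By $(\ast)$, the continuum $S_t$ meets $B(b',\beta)$ and $B(x_{t(1,i)},\beta)$. By (2), it therefore contains all points of $E$ whose distance from $b'$ lies in $[\beta,r_i-\beta]$. Again by (2), the point $x_t\in E$ satisfies $4\beta<d(x_t,b')\le r_i/2$. Hence $B(x_t,\beta)\subset S_t$. As $k$ was arbitrarily large, the proposition follows. ∎

**End of the proof of Theorem A.** By Lemma 2 we may assume that $(x_n)$ splits. Put $\varepsilon_1=1$. Given $\varepsilon_k$, take $\beta_k,\delta_k$ from Proposition 4 and set $\varepsilon_{k+1}=\min(\beta_k,\varepsilon_k/2)$.

Since $f(L)=L$, we can replace an initial part of $(x_n)$ by a backward orbit in $L$, so that the whole sequence is a $\delta_1$-pseudo-orbit. This does not affect the constants.

Put $m_1=0$. Choose $m_{k+1}>m_k$ among the times given by Proposition 4 for $\varepsilon_k$ and $m_k$, so large that $(x_n)_{n\ge m_{k+1}}$ is a $\delta_{k+1}$-pseudo-orbit.

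Given $N$, start at $x_{m_{N+1}}$ and pull back successively through the time intervals $[m_k,m_{k+1}]$ for $k=N,\dots,1$. This is possible because $\varepsilon_{k+1}\le\beta_k$. We obtain a point $z^{(N)}$ with
$$d(f^n(z^{(N)}),x_n)\le\varepsilon_k\qquad(m_k\le n\le m_{k+1},\ k\le N).$$
Any accumulation point of the $z^{(N)}$ is asymptotic to $(x_n)$. ∎

## 3. Piecewise monotone maps

In this section $f\colon I\to I$ is piecewise monotone. For points $u,v$ write $u_n=f^n(u)$ and
$$\Delta(u,v)=\limsup_n|u_n-v_n|,\qquad d_\infty(u,v)=\sup_n|u_n-v_n|.$$
Call $u$ and $v$ *asymptotic* if $\Delta(u,v)=0$. On periodic points, $\Delta=d_\infty$.

Let $p$ have period $k$, and put $g=f^{2k}$. The map $f^k$ is strictly monotone on each small one-sided neighbourhood of $p$, so it induces a self-map of the set of sides of $p$. This set has at most two elements, so the square of the induced map is idempotent. Hence:

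**(L1)** Near $p$, the map $g$ sends each side into a side that it preserves, and it is increasing on each preserved side.

A $g$-orbit that stays near $p$ is therefore monotone after one step, and converges. This gives:

**(L2)** For small $\alpha>0$, every $y$ with $\Delta(y,p)\le\alpha$ is asymptotic to some $q\in\operatorname{Fix}(g)$ with $d_\infty(q,p)\le\alpha$. If $p$ is not crowded and $\alpha$ is small enough, then $q=p$.

### 3.1. Necessity in Theorem B

Assume that $f$ has s-limit shadowing.

*Proof of (W).* Let $J$ be shrinking, with midpoint $x$, and let $\delta$ correspond to $\varepsilon=|J|/2$. Take $a\in\omega(x)$ and $n,k\ge1$ with $x_n,x_{n+k}\in B(a,\delta/2)$. For $u\in B(a,\delta/2)$, some point of $J$ is asymptotic to the pseudo-orbit $x_0,\dots,x_{n-1},u,f(u),\dots$. Hence $\Delta(u,x_n)=0$.

Taking $u=x_{n+k}$ gives $|x_{i+k}-x_i|\to0$, so $f^k(a)=a$. All points of $B(a,\delta/2)$ are asymptotic to $a$, so $a$ is not crowded. The points of $J$ are asymptotic to a point of the orbit of $a$.

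*Proof of (P).* Put $g=f^{2k}$. Suppose that points $q\in\operatorname{Fix}(g)\setminus f^{n+2k}(U)$ accumulate at $p$, say from the left. We may take $U$ to be an interval, and then $f^{n+2k}(U)\subset[p,1]$. This set contains the $g$-image of a one-sided neighbourhood of $p$. So (L1) gives $t>0$ with $g([p,p+t])\subset[p,1]$.

Take $\varepsilon<t$ with $B(c,\varepsilon)\subset U$. The asymptotic pseudo-orbits
$$c,\dots,f^{n+2k-1}(c),\ q,\ f(q),\dots$$
have arbitrarily small errors. If $w$ $\varepsilon$-traces one of them, induction gives $g^j(w_{n+2k})\in[p,p+t]$ for all $j$. Since $q<p$, the point $w$ is not asymptotic to that pseudo-orbit. This contradicts s-limit shadowing. ∎

### 3.2. Sufficiency in Theorem B

Assume shadowing, (W) and (P).

**Lemma 5.** *For each $\eta>0$ there is $\rho(\eta)\in(0,\eta)$ with the following property. Let $K$ be an interval with $|K|\ge\eta$. If $0<\Delta(y,z)\le\rho(\eta)$ for some $z\in K$ and $y\in I$, then $|f^i(K)|>\rho(\eta)$ for all $i\ge0$.*

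*Proof.* We first show that a nondegenerate compact interval $J$ with $\inf_n|f^n(J)|=0$ is shrinking. (This is a form of the classical contraction principle.) No iterate of $J$ is a point, so $\liminf_n|f^n(J)|=0$. If $J$ is not shrinking, some nondegenerate interval $J'$ lies in infinitely many $f^n(J)$.

Given $u,v\in J'$ and $\delta>0$, take $n<n'<n''$ with $J'\subset f^n(J)\cap f^{n''}(J)$ and $|f^{n'}(J)|\le\delta$. Follow the orbit of $u$ into $f^{n'}(J)$, and jump there to an $f^{n''-n'}$-preimage of $v$. This gives a $\delta$-pseudo-orbit from $u$ to $v$. So $J'$ lies in one chain component, contradicting Lemma 1.

Every interval of length at least $\eta$ contains a member of a fixed finite family of nondegenerate compact intervals. It suffices to show, for each member $J$, that all small $\rho$ work for the intervals $K\supset J$. If $J$ is not shrinking, take $\rho<\inf_n|f^n(J)|$.

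If $J$ is shrinking, its points are asymptotic to an uncrowded periodic point $p$. By (L2), choose $\alpha<|J|/2$ so that $\Delta(u,p)\le\alpha$ implies $\Delta(u,p)=0$. Take $\rho\le\alpha$ such that $\rho$-pseudo-orbits are $\alpha$-traced.

Suppose that $|f^i(K)|\le\rho$, so that $i\ge1$, and let $x$ be the midpoint of $J$. The $\rho$-pseudo-orbit $x_0,\dots,x_{i-1},z_i,z_{i+1},\dots$ is $\alpha$-traced by a point of $J$. Hence $\Delta(z,p)\le\alpha$, and so $\Delta(z,p)=0$. Then $\Delta(y,p)\le\alpha$, and so $\Delta(y,p)=0$. This contradicts $\Delta(y,z)>0$. ∎

**Lemma 6.** *Let $c\in\operatorname{Crit}$ be asymptotic to a periodic point $p$, and let $\sigma>0$. If $\Delta(y,c)$ is small enough, there is $c'$ with $\Delta(c',y)=0$ and $d_\infty(c',c)\le\sigma$.*

*Proof.* Let $k$ be the period of $p$ and put $g=f^{2k}$. By (L2), $y$ is asymptotic to some $q\in\operatorname{Fix}(g)$ with $d_\infty(q,p)=\Delta(y,c)$. If $p$ is not crowded, then $q=p$ and we take $c'=c$.

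Suppose that $p$ is crowded. We have $g^j(c)\to p$. If $g^j(c)\ne p$ for all $j$, then by (L1) the interval between $p$ and $g^j(c)$ is shrinking for large $j$, contrary to (W). So $f^n(c)=p$ for some multiple $n$ of $2k$. Apply (P) to
$$U=\{u:|u_i-c_i|\le\sigma\text{ for }0\le i\le n+2k\}.$$
If $\Delta(y,c)\le\sigma$ is small enough, there is $c'\in U$ with $f^{n+2k}(c')=q$. This point is as required. ∎

**Proposition 7.** *For each $\varepsilon\in(0,1/2)$ there is $\gamma\in(0,\varepsilon)$ such that, whenever $\Delta(y,z)<\gamma$, some $w$ satisfies $d_\infty(w,z)\le\varepsilon$ and $\Delta(w,y)=0$.*

*Proof.* Choose constants in the following order.

1. Put $\rho=\rho(\varepsilon)$. Take $\sigma\in(0,\rho/4)$ such that $|u-v|\le3\sigma$ implies $|f(u)-f(v)|\le\varepsilon/2$. Require also that $f(B(c,2\sigma))\subset f(K)$ whenever $K$ is an interval of length at least $\rho$ containing $c\in\operatorname{Crit}$. This is possible because each such $c$ is a strict local extremum.
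2. Take $\delta\le\sigma$ such that $\delta$-pseudo-orbits are $\sigma/2$-traced. Take $Q$ such that among any $Q$ points of $I\times\{\pm1\}$, two have the same sign and first coordinates within $\delta$. Put $F=\operatorname{Fix}(f^{Q!})$. This set is compact and invariant, and $d_\infty$ is continuous on $F\times F$.
3. Take $\alpha\in(0,\sigma]$ such that, for each $c\in\operatorname{Crit}$, either $\Delta(c,q)>\alpha$ for all $q\in F$, or the conclusion of Lemma 6 holds whenever $\Delta(y,c)\le2\alpha$. This is possible because $\Delta(c,\cdot)$ attains its minimum on $F$.
4. Take $r\in(0,\alpha/2]$ such that $c\in\operatorname{Crit}$, $q\in F$ and $|c-q|\le2r$ imply $c\in F$ and $d_\infty(c,q)\le\alpha/2$.
5. Take $\gamma>0$ smaller than $\sigma/2$, than $\rho(r)$, and than the minimum of $|f(H)|$ over intervals $H$ of length $\sigma$.

Suppose that $\Delta(y,z)<\gamma$ but no suitable $w$ exists. Then $\Delta(y_n,z_n)=\Delta(y,z)>0$ for all $n$. Define
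$$S_0=B(z_0,\varepsilon),\qquad S_{n+1}=f(S_n)\cap B(z_{n+1},\varepsilon).$$
The set $S_n$ is an interval containing $z_n$. It consists of the last points of the orbit segments that $\varepsilon$-trace $z_0,\dots,z_n$. Since no $w$ exists, there is $N$ with
$$|y_n-z_n|<\gamma,\qquad y_n\notin S_n\qquad(n\ge N).\tag{3}$$

We have $|S_n|>\rho$ for all $n$. Indeed, let $i\le n$ be the last index with $|S_i|\ge\varepsilon$. Intersecting with the balls removes nothing at times $i+1,\dots,n$, because a truncated interval has length at least $\varepsilon$. So $S_n=f^{n-i}(S_i)$, and Lemma 5 applies. By the choice of $\sigma$, it follows that
$$c\in\operatorname{Crit}\cap S_n,\quad|c-z_n|\le\sigma\quad\Longrightarrow\quad f(B(c,2\sigma))\subset S_{n+1}.\tag{4}$$

*Step 1: $z$ is asymptotic to a point $q\in F$.*

For $n\ge N$ let $s_n$ be the sign of $z_n-y_n$. By (3), $S_n$ extends less than $\gamma$ from $z_n$ in the direction $-s_n$. It therefore contains the interval $H_n$ with endpoints $z_n$ and $z_n+s_n\sigma$.

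The interval $H_n$ contains no critical point, since otherwise (4) would give $y_{n+1}\in S_{n+1}$. Thus $f(H_n)\subset S_{n+1}$ is an interval with endpoint $z_{n+1}$ and length greater than $\gamma$. It must extend from $z_{n+1}$ in the direction $s_{n+1}$.

Choose $l,l'\ge N$ with $0<|l-l'|<Q$, $s_l=s_{l'}$ and $|z_l-z_{l'}|\le\delta$. Name them so that $z_{l'}\in H_l$. We claim that
$$s_{l+j}=s_{l'+j},\qquad z_{l'+j}\in H_{l+j}\qquad(j\ge0).\tag{5}$$

Suppose that (5) holds up to $j$. Then $f$ is monotone on the interval $H_{l+j}\cup H_{l'+j}$. So $s_{l+j+1}$ and $s_{l'+j+1}$ have a common value $s$, and
$$z_{l'+j+1}=z_{l+j+1}+sD\qquad\text{with }0\le D\le\varepsilon/2 .$$
The $\delta$-pseudo-orbit $z_0,\dots,z_{l'-1},z_l,\dots,z_{l+j+1}$ stays within $\varepsilon/2$ of the orbit of $z$. Tracing it gives a point of $S_{l'+j+1}$ within $\sigma/2$ of $z_{l'+j+1}-sD$. Hence $D<\sigma/2+\gamma<\sigma$, which proves (5).

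Put $k=|l-l'|$. By (5), the sequence $(z_{l+jk})_j$ is monotone. Its limit is fixed by $f^k$, so it lies in $F$. This proves Step 1.

*Step 2: there are $m$ and $c\in\operatorname{Crit}\cap S_m$ with $d_\infty(c,z_m)\le\alpha$.*

Let $W_n=\{u:|u_i-z_i|\le r\text{ for }0\le i\le n\}$, so that $f^n(W_n)\subset S_n$. Call $(m,c)$ a *visit* if $c\in\operatorname{Crit}\cap f^m(W_m)$.

If there are infinitely many visits, choose one with $d_\infty(z_m,q_m)\le r$. Then $|c-q_m|\le2r$, and so $d_\infty(c,z_m)\le\alpha/2+r\le\alpha$.

Suppose instead that there are finitely many visits, possibly none, and that all satisfy $d_\infty(c,z_m)>\alpha$. Take $n\ge N$ so large that each visit $(m,c)$ has $|c_j-z_{m+j}|>r$ for some $0\le j\le n-m$. Let $V$ be the component of $W_n$ containing $z$.

None of $V,f(V),\dots,f^n(V)$ contains a critical point. So $V\subset(0,1)$, and $f^n$ is injective on $V$. By the maximality of $V$, each endpoint $u$ of $V$ satisfies $|u_i-z_i|=r$ for some $i\le n$. Lemma 5, applied to the interval between $z_i$ and $u_i$, gives
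$$|u_n-z_n|>\rho(r)>\gamma .$$
The two endpoints are mapped to opposite sides of $z_n$. Hence $y_n\in f^n(V)\subset S_n$, contradicting (3).

*Step 3: conclusion.* For $m,c$ as in Step 2, we have $\Delta(c,q_m)\le\alpha$ and $\Delta(y_m,c)\le\gamma+\alpha\le2\alpha$. By the choice of $\alpha$, there is $c'$ with $\Delta(c',y_m)=0$ and $d_\infty(c',c)\le\sigma$.

By (4), $f(c')\in S_{m+1}$. So some $w$ $\varepsilon$-traces $z_0,\dots,z_{m+1}$ and satisfies $w_{m+1}=f(c')$. From then on its orbit stays within $\sigma+\alpha\le\varepsilon$ of the orbit of $z$, and $\Delta(w,y)=0$. This contradicts our assumption. ∎

**End of the proof of Theorem B.** Given $\varepsilon$, take $\gamma$ from Proposition 7, and take $\delta$ such that $\delta$-pseudo-orbits are $\gamma/2$-traced. An asymptotic $\delta$-pseudo-orbit is $\gamma/2$-traced by some $z$. By Theorem A, some $y$ is asymptotic to it. Then $\Delta(y,z)<\gamma$. The point $w$ of Proposition 7 both $2\varepsilon$-traces the pseudo-orbit and is asymptotic to it. ∎

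### 3.3. Proof of Corollary C

No periodic point is crowded, so (P) is vacuous. To check (W), let $J$ be shrinking. If its iterates are pairwise disjoint, they converge to a periodic orbit, because $J$ is not wandering.

Otherwise $f^n(J)\cap f^{n+k}(J)\neq\emptyset$ for some $n\ge0$ and $k\ge1$. Then $|x_{i+k}-x_i|\to0$ for $x\in J$. The accumulation set of $(x_{jk})_j$ is a connected subset of the finite set $\operatorname{Fix}(f^k)$, so it is one point. Thus (W) holds, and Theorem B applies.

For item 1, each interval of monotonicity of $f^n$ contains at most one fixed point of $f^n$. An interval with pairwise disjoint iterates would eventually avoid $\operatorname{Crit}$ and then grow exponentially, which is impossible.

For item 2, constant maps have both properties. A nonconstant real-analytic map is piecewise monotone with non-flat critical points. Smooth interval maps with non-flat critical points have no wandering intervals [8]. Finally, $\operatorname{Fix}(f^n)$ is finite unless $f^n$ is the identity, in which case $f$ has neither property. ∎

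## 4. Proof of Theorem D

### 4.1. An exact interval map

Put $\lambda=1/100$. Define $f\colon[-1,1]\to[-1,1]$ by linear interpolation of the values
$$f(-\lambda^k)=-\lambda^k,\qquad f(-\lambda^k/2)=\lambda^k\qquad(k\ge0),$$
$$f(0)=0,\quad f(\lambda)=1,\quad f(1/2)=-1,\quad f(3/4)=1,\quad f(1)=0 .$$
All slopes have modulus between $101/49$ and $100$.

**Exactness.** An interval with at most one turning point is stretched by a factor at least $101/98$. So every nondegenerate interval has an iterate containing a whole linear piece. The image of each piece contains some $[0,t]$ with $t>0$. An iterate of $[0,t]$ contains $[0,1]$, and $f([0,1])=[-1,1]$.

**Failure of s-limit shadowing.** As in [1, Example 3.5], we jump to a nearby fixed point. The sequence $1,-\lambda^k,-\lambda^k,\dots$ is an asymptotic $\lambda^k$-pseudo-orbit. If $z$ $\lambda$-traces it, then by induction $f^n(z)\in[0,\lambda]$ for all $n\ge1$. So $z$ is not asymptotic to it.

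**Shadowing.** Fix $K\ge2$, and put $r=\lambda^K$ and $\delta=101^{-K-2}r$. Define *walls* $v$ with *tolerances* $t_v$ as follows.

* The point $0$ is a lower wall with tolerance $2r$.
* For $0\le k<K$, the point $-\lambda^k$ is a lower wall with tolerance $\delta$.
* For $0\le k<K$, the point $\lambda^k$ is an upper wall with tolerance $101^{K-k}\delta$.

Distinct walls are at least $100r$ apart. Set
$$J(x)=\begin{cases}[v,\ \max(x,v)+4r]&\text{if $v$ is a lower wall and }v-t_v\le x\le v+4r,\\ [\min(x,v)-4r,\ v]&\text{if $v$ is an upper wall and }v-4r\le x\le v+t_v,\\ [x-4r,\ x+4r]&\text{otherwise.}\end{cases}$$
Then $J(x)\subset B(x,6r)$. The *permitted side* of a lower wall $v$ is $[v,1]$, and that of an upper wall is $[-1,v]$. The definition gives:

$(\dagger)$ *If $x$ is within $t_v$ of the permitted side of $v$, then $J(x)$ lies in that side.*

We claim that $|x'-f(x)|\le\delta$ implies $J(x')\subset f(J(x))$. Note that $J(x')\subset B(f(x),7r)$. There are four cases.

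1. *$x\in[-2r,0]$.* Here $f(J(x))=[0,400r]$ and $f(x)\in[-r,2r]$. By $(\dagger)$, $J(x')\subset[0,9r]$.

2. *$x\in[-5r,-2r)$.* Here $J(x)\supset[x-4r,-r]$, whose image contains $[-r,f(x)+8r]$. Since $x'\ge-2r$, $(\dagger)$ gives $J(x')\subset[0,f(x)+7r]$.

3. *Any other $x$ in the third line of the definition.* Then $J(x)$ misses $[-r,0]$ and contains at most one turning point. If it contains none, its image contains $B(f(x),8r)$. If it contains a local minimum, the minimum value $v$ is a lower wall and $f(J(x))\supset[v,f(x)+8r]$. Since $x'\ge v-\delta$, $(\dagger)$ gives the claim. Local maxima are symmetric.

4. *Any other $x$ in the first two lines, with wall $v$.* Let $\bar x$ be the point of $J(x)$ nearest to $x$, so that $|f(x)-f(\bar x)|\le r$. The map $f$ is affine on $J(x)$. The image starts at the wall $f(v)$ and extends into its permitted side, at least $8r$ beyond $f(\bar x)$. By $(\dagger)$, it remains to see that $x'$ is within $t_{f(v)}$ of that side. For $v\in\{0,1,-\lambda^k\}$, the point $f(x)$ itself lies in that side. For $v=\lambda^k$ with $k\ge1$, we have $x'\le f(v)+100t_v+\delta\le f(v)+t_{f(v)}$.

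Thus every $\delta$-pseudo-orbit $(x_n)$ satisfies $f(J(x_n))\supset J(x_{n+1})$. By compactness, some $z$ has $f^n(z)\in J(x_n)$ for all $n$, and so $z$ $6r$-traces it. As $K$ is arbitrary, $f$ has shadowing. ∎

### 4.2. A dendrite map

Let $(X,g)$ be the totally disconnected compact metric system of [5], which has shadowing but not limit shadowing. We use the familiar extension of such a system to a Gehman-type dendrite.

Choose successively finer finite clopen partitions $\mathcal P_0=\{X\},\mathcal P_1,\dots$, with mesh tending to $0$, such that $g$ maps each member of $\mathcal P_{n+1}$ into a member of $\mathcal P_n$. In $X\times[0,\infty]$, identify $(x,t)$ with $(x',t)$ when $t<\infty$ and $x,x'$ share a member of $\mathcal P_{\lceil t\rceil}$. The quotient is a locally finite rooted tree compactified by its ends, so it is a dendrite. Define
$$F[x,t]=[g(x),\max(t-1,0)],$$
and call $t$ the *level* of $[x,t]$.

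Level $\infty$ is a copy of $(X,g)$, and all other points eventually reach the root. Hence $F$ does not have limit shadowing.

To prove shadowing, fix $\varepsilon>0$. Choose $M$ such that $[x,t]$ and $[x',t']$ are $\varepsilon$-close whenever $x,x'$ share a member of $\mathcal P_M$ and either $t=t'$ or $t,t'\ge M$. By shadowing of $g$, choose $N\ge M$ such that any sequence in which $g(x_i)$ and $x_{i+1}$ always share a member of $\mathcal P_N$ has the $\mathcal P_M$-itinerary of a true orbit. Take $\delta$ so small that the following hold.

* Every point $\delta$-close to a point $[x,t]$ with $t\ge N+1$ has the form $[x',t']$, where $t'>N$ and $x,x'$ share a member of $\mathcal P_N$.
* Every $\delta$-pseudo-orbit starting at level at most $N+2$ is $\varepsilon$-traced by its first point. This is possible because $F^{N+2}$ sends these levels to the root, and $F$ is constant near the root.

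Let $([x_i,t_i])$ be a $\delta$-pseudo-orbit, and let $m$ be the first index with $t_m\le N+2$. If $m\ge1$, then $t_m>N$. Choose $z\in X$ whose orbit has the $\mathcal P_M$-itinerary of
$$x_0,\dots,x_m,\ g(x_m),\ g^2(x_m),\dots$$
Then $[z,t_m+m]$ $2\varepsilon$-traces the pseudo-orbit. If there is no such $m$, choose $z$ with the $\mathcal P_M$-itinerary of $(x_i)$ and use $[z,\infty]$. ∎
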